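\documentclass[english]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{babel}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\qed}{\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rp}{\mathrm{Re}\,}

\begin{document}

\title{Elliptic operators of arbitrary order with unbounded leading coefficients in $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the operator $L=-a(x)A$ in $L^p(\R^N)$, where $A$ is an elliptic system of order $2m$ with constant coefficients and $a$ is a measurable accretive function of arbitrary growth. For $p(N-2m)<N$ we show that $L$ generates a semigroup if and only if $1/|a|$ satisfies a local reverse H\"older inequality, and that the semigroup is then analytic. For larger $p$ we give an explicit necessary and sufficient condition for the generation of a bounded semigroup, provided that $a$ avoids the critical homogeneity $2m$. A counterexample shows that this restriction is needed. As a consequence, Shen's maximal inequality extends to elliptic systems of any order.
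\end{abstract}

\section{Introduction}
The subject of this paper is the operator
\begin{equation}\label{defL}
Lu=-a(x)Au,\qquad A=(-1)^m\sum_{|\gamma|=2m}A_\gamma D^\gamma,
\end{equation}
in $L^p=L^p(\R^N,dx;\C^n)$, $1<p<\infty$. The $A_\gamma$ are constant $n\times n$ matrices, and $\sum A_\gamma\xi^\gamma$ is Hermitian and positive definite for $\xi\neq0$. The coefficient $a:\R^N\to\C$ is measurable and
$$|\arg a|\le\vartheta<\pi/2,\qquad a,\ 1/a\in L^\infty_{loc}.$$
Nothing is assumed on its growth, decay or oscillation. Examples are $a\Delta$, $-a\Delta^2$ and the Lam\'e operator of a body with variable density. We ask for which $a$ and $p$ the operator $L$ generates a semigroup.

For second order operators with regular coefficients of at most quadratic growth, the exponent $p$ plays no role, see \cite{FL}. Metafune and Spina \cite{MS} found that $(1+|x|^\alpha)\Delta$, $\alpha>2$, behaves differently. No realization is a generator if $N\le2$ or $p\le N/(N-2)$, and they proved generation results above this threshold. We refer to \cite{MOSS} for $|x|^\alpha\Delta$, and to \cite{DO}, \cite{McN} for measurable accretive coefficients which are bounded above and below. Much less is known when the maximum principle and dissipativity are not available. The operator $-b^2\Delta^2$ is treated in \cite{GST1} under the condition $|\nabla b|\le cb^{1/2}$, which limits the growth of $b^2$ to $|x|^4$. A faster growth is allowed in \cite{GT}, for $p=2$ and in the presence of a large potential.

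By duality, the problem is related to the inequality
\begin{equation}\label{S}
\|V\phi\|_q\le C\|A\phi+V\phi\|_q,\qquad \phi\in C_c^\infty(\R^N;\C^n).
\end{equation}
For $A=-\Delta$ and $V\ge0$ in the reverse H\"older class $RH_q$, it is due to Shen \cite{Sh} if $q\ge N/2$ and to Auscher and Ben Ali \cite{AB} if $q>1$. Estimates of this kind for $\Delta^2+W^2$, with $W\in RH_{N/2}$ and $N\ge5$, are in \cite{Su}, \cite{CLY}. Higher order Schr\"odinger operators with conditions on the derivatives of $V$ are studied in \cite{GST2}, \cite{GST3}.

We will give conditions on $a$ which are both necessary and sufficient. Set $q=p/(p-1)$ and $\rho=1/|a|$, and let $\av{f}_Q$ be the mean of $f$ over a cube $Q$ of side $\ell_Q$. Assume first that $p(N-2m)<N$, which is no restriction if $N\le2m$. In Theorem \ref{main1} we prove that some realization of $L$ generates a strongly continuous semigroup if and only if, for some $C,t_0>0$,
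\begin{equation}\label{RH}
\av{\rho^q}_Q^{1/q}\le C\av{\rho}_Q\qquad\text{whenever}\quad T(Q):=\ell_Q^{2m}\av{\rho}_Q\le t_0 .
\end{equation}
The semigroup is then analytic, and it is bounded if and only if $\rho\in RH_q$.

For larger $p$ reverse H\"older inequalities are no longer necessary, as the operators of \cite{MS} show. To state the right condition we set
$$\rho_Q=\exp\av{\log\rho}_Q,\qquad \tau(Q)=\ell_Q^{2m}\rho_Q,\qquad \tau^*_Q(x)=\sup\{\tau(R):x\in R\in\cD(Q)\},$$
where $\cD(Q)$ consists of $Q$ and its dyadic subcubes. One may think of $\tau(Q)$ as the time needed to diffuse across $Q$. The condition is
\begin{equation}\tag{$H_q$}
\log\rho\in BMO,\qquad \sup_Q\av{F_Q^q}_Q<\infty,\qquad\text{where}\quad F_Q=\frac{\ell_Q^{2m}\rho}{\tau_Q^*}.
\end{equation}
Let $\tau(x,r)$ be the value of $\tau$ on the cube with centre $x$ and side $r$. We call $a$ {\em noncritical} if
\begin{equation}\label{NC}
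\sup_{x\in\R^N,\ r,t>0}\#\{k\in\Z:\ t<\tau(x,2^kr)\le2t\}<\infty .
\end{equation}
For $|a|\simeq(1+|x|)^\alpha$ this just means $\alpha\ne2m$. In Theorem \ref{main2} we prove that, for noncritical $a$ and all $p$, $N$, $A$, the operator $L$ generates a bounded semigroup if and only if $(H_q)$ holds, and that the semigroup is then bounded analytic. For $a\simeq(1+|x|)^{2m}$ this can fail (Proposition \ref{counter}). However, for $A=(-\Delta)^m$ in suitable dimensions, for instance for $\Delta^2$ with $N\le7$, the condition determines the range of $p$ for every positive $a$, up to the endpoint (Theorem \ref{main3}). We do not decide this endpoint, and for $p(N-2m)\ge N$ we characterize only bounded semigroups.

Necessity rests on a compactness lemma, in which the analyticity of the solutions of $Au=0$ prevents $\rho$ from having two very different sizes in the same cube. Sufficiency rests on pointwise estimates, which we derive from energy estimates one scale at a time.

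{\bf Notation.} Cubes are open, with sides parallel to the axes. $Q(x,r)$ has centre $x$ and side $r$, and $\theta Q$ is concentric with $Q$ and has side $\theta\ell_Q$. We set $\tau^*(x,r)=\sup_{s\le r}\tau(x,s)$. $M$ is the uncentred maximal operator over cubes, $e$ is a fixed unit vector of $\C^n$, and $\simeq$ denotes equivalence up to constants. $RH_q$ is the class of weights satisfying the inequality in (\ref{RH}) on all cubes. For the standard facts on $BMO$, weights and maximal functions we refer to \cite{St}.

\section{Preliminary considerations}
We denote by $L_p$ the operator $L$ with domain
$$D_{p,max}(L)=\{u\in L^p\cap W^{2m,p}_{loc}:\ Lu\in L^p\}.$$
It is closed and densely defined. A {\em realization} of $L$ is any restriction of $L_p$. Replacing $a$ by $r^{-2m}a(x_0+r\,\cdot)$ preserves all our conditions, their constants and the values of $\tau$ on corresponding cubes. We often use this to assume that a given cube is $Q(0,1)$.

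\begin{lem}\label{dual}
Let $\lambda\ne0$ and $V=\ov\lambda/\ov a$. Then (\ref{S}) holds if and only if for every $f\in L^p$ the equation $\lambda u-Lu=f$ has a solution $u\in D_{p,max}(L)$ with $\|\lambda u\|_p\le C\|f\|_p$.
\end{lem}
{\sc Proof.} By local elliptic regularity, $u\in L^p$ is a solution in $D_{p,max}(L)$ if and only if
$$\int\lambda u\cdot\ov{(A\phi+V\phi)}=\int f\cdot\ov{V\phi}\qquad\text{for all }\phi\in C_c^\infty .$$
One implication follows from H\"older's inequality and the other from the Hahn--Banach theorem. \qed

Thus, if a realization generates a strongly continuous semigroup, there is $\omega\ge0$ such that
\begin{equation}\label{Som}
\text{(\ref{S}) holds for $V=\lambda/\ov a$ and all $\lambda>\omega$, with $C$ independent of $\lambda$.}
\end{equation}
If the semigroup is bounded we can take $\omega=0$. By the Calder\'on--Zygmund inequality, $\|D^{2m}\phi\|_q$ can always be added to the left hand side of (\ref{S}).

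By a {\em potential} we mean a function $V\in L^\infty_{loc}$ with values in a closed sector $\{|\arg z-\beta|\le\vartheta\}$, where $|\beta|\le\pi/2$. The values of $V$ and the number $1$ lie in a sector of opening $\pi/2+\vartheta<\pi$. Hence, setting $\cE(u,Q)=\int_Q(|D^mu|^2+|V||u|^2)$, we have
\begin{equation}\label{coerc}
\cE(u,Q)\le C|(Au+Vu,u)|,\qquad u\in H^m_0(Q),
\end{equation}
with $C=C(A,\vartheta)$. By the Lax--Milgram theorem, $Au+Vu=f\in L^2(Q)$ has a unique solution $u=G_Q^Vf$ in $H_0^m(Q)$, and
\begin{equation}\label{LM}
\|u\|_2+\ell_Q^m\|D^mu\|_2\le C\ell_Q^{2m}\|f\|_2 .
\end{equation}
The adjoint of $G_Q^V$ is $G_Q^{\ov V}$. Weak solutions with bounded right hand side belong to $W^{2m,s}_{loc}$ for all $s<\infty$, and so are continuous.

\begin{lem}\label{cacc}
Let $V$ be a potential, $\ell_Q=1$, $\theta>1$, and let $Au+Vu=f$ in $\theta Q$, with $f$ bounded.
\begin{itemize}
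\item[(i)] If $f=0$, then $\cE(u,Q)+\|u\|^2_{H^m(Q)}\le C\|u\|^2_{L^1(\theta Q)}$.
\item[(ii)] If (\ref{S}) holds, then $\|u\|_{W^{2m,q}(Q)}+\|Vu\|_{L^q(Q)}\le C(\|f\|_{L^q(\theta Q)}+\|u\|_{L^1(\theta Q)})$.
\end{itemize}
The constants depend on $V$ only through $\vartheta$ and, in (ii), the constant in (\ref{S}).
\end{lem}
{\sc Proof.} On cubes of side comparable to $1$ we have, for a suitable $\kappa>0$,
\begin{equation}\label{interp}
\|u\|_{W^{k-1,s}}\le\eps\|D^ku\|_{L^s}+C\eps^{-\kappa}\|u\|_{L^1},\qquad 0<\eps<1.
\end{equation}
Let $1\le r<r'<\theta$ and let $\eta\in C_c^\infty(r'Q)$ be a standard cut-off function, equal to $1$ on $rQ$. Then $(A+V)(\eta u)=\eta f+[A,\eta]u$, and the commutator has order $2m-1$. If $f=0$, (\ref{coerc}) and integration by parts give
$$\cE(u,rQ)\le C(r'-r)^{-2m}\|u\|_{H^m(r'Q)}\|u\|_{H^{m-1}(r'Q)}.$$
By (\ref{interp}) this is at most $\frac12\cE(u,r'Q)+C(r'-r)^{-\kappa'}\|u\|^2_{L^1(\theta Q)}$, and the usual iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} yields (i). For (ii) we apply (\ref{S}) to $\eta u$ and absorb $\|[A,\eta]u\|_q$ in the same way. \qed

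\begin{lem}\label{pot}
Let $Az=g$ in $Q(x,r)$, with $g$ bounded, and set $r_k=2^{-k}r$, $Q_k=Q(x,r_k)$. Then for every $j\ge0$
$$\av{|z|}_{Q_j}\le C\av{|z|}_{Q_0}+C\sum_{k=0}^jr_k^{2m}\av{|g|}_{Q_k}.$$
\end{lem}
{\sc Proof.} Let $r=1$. The operator $A$ has a fundamental matrix $\Gamma$, smooth outside the origin, which near the origin is $O(|y|^{2m-N})$, $O(|\log|y||)$ or $O(1)$, according as $N>2m$, $N=2m$ or $N<2m$, see \cite{Jo}. In all cases
$$\av{|\Gamma(\cdot-y)|}_{Q_j}\le C\sum_{k=0}^jr_k^{2m-N}\chi_{Q_k}(y),\qquad y\in Q_0.$$
This gives the estimate for $\Gamma*(g\chi_{Q_0})$. The difference $h=z-\Gamma*(g\chi_{Q_0})$ solves $Ah=0$ in $Q_0$, hence $\sup_{Q_1}|h|\le C\|h\|_{L^1(Q_0)}\le C\av{|z|+|g|}_{Q_0}$. \qed

Finally we collect some consequences of the condition $\log\rho\in BMO$. For $t\ge\tau(Q)$, let $\cR_t(Q)$ be the family of the maximal cubes $R\in\cD(Q)$ with $\tau(R)>t$. It is finite, since $\rho$ is bounded on $Q$. Its union is $\{\tau_Q^*>t\}$, and $\tau_Q^*=\tau_R^*$ on each $R\in\cR_t(Q)$.

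\begin{lem}\label{bmo}
Let $\log\rho\in BMO$. There are $\eps_0\in(0,1)$ and $\Lambda\ge2$ with the following properties.
\begin{itemize}
\item[(i)] $\tau(Q)\simeq\tau(Q')$ if $Q\subset Q'$ and $\ell_{Q'}\le8\ell_Q$. Hence $\tau^*_Q(x)\simeq\tau^*(x,\ell_Q)$ a.e. in $Q$.
\item[(ii)] $\av{(\rho/\rho_Q)^{\eps_0}+(\rho_Q/\rho)^{\eps_0}+(\tau_Q^*/\tau(Q))^{\eps_0}}_Q\le C$.
\item[(iii)] $\tau(R)\le\Lambda t$ for $R\in\cR_t(Q)$, and the set $Z_Q=\{x\in Q:\rho\ge\rho_Q/\Lambda,\ \tau_Q^*\le\Lambda\tau(Q)\}$ has measure at least $|Q|/2$.
\item[(iv)] If $a$ is noncritical, the doubles of the cubes $R$ of a dyadic grid such that $t\le\tau(R)\le\Lambda t$ have bounded overlap, uniformly in $t$ and in the grid.
\end{itemize}
\end{lem}
{\sc Proof.} (i) is immediate. The first two terms in (ii) are bounded by the John--Nirenberg inequality. The third is bounded by the maximal theorem in $L^2$, since $\rho_R^{\eps_0/2}\le\av{\rho^{\eps_0/2}}_R$. (iii) follows from (i) and (ii). If $R$ is as in (iv) and $x\in2R$, then $\tau(x,\ell_R)\simeq t$, so that (\ref{NC}) leaves a bounded number of choices for $\ell_R$. \qed

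\section{Necessary conditions in $L^p$}
In this section we deduce properties of $\rho$ from (\ref{Som}). In the first two lemmas $Q_0$ is a fixed cube and $G^V=G^V_{Q_0}$.

\begin{lem}\label{comp}
Let $V_j$ be potentials satisfying (\ref{S}) with the same constant, $f\in C_c^\infty(Q_0)$ and $u_j=G^{V_j}f$. Then $(u_j)$ is relatively compact in $L^2(Q_0)$ and its limit points belong to $H_0^m(Q_0)\cap W^{2m,q}_{loc}(Q_0)$. If $V_j\to0$ in measure on a set $Z\subset Q_0$, then $V_ju_j\to0$ in $L^s(Z\cap\theta Q_0)$ for $s<q$, $\theta<1$, and every limit point satisfies $Au=f$ a.e. in $Z$. In particular, if $Z=Q_0$ and $f=A\phi$ with $\phi\in C_c^\infty(Q_0)$, then $u_j\to\phi$.
\end{lem}
{\sc Proof.} By (\ref{LM}) and Lemma \ref{cacc} (ii), $u_j$ is bounded in $H_0^m(Q_0)$ and in $W^{2m,q}(\theta Q_0)$, and $V_ju_j$ is bounded in $L^q(\theta Q_0)$. Moreover $V_ju_j\to0$ in measure on $Z$. All assertions follow. \qed

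The next lemma is the main tool of the section.

\begin{lem}\label{tight}
Let $V_j$ be potentials such that $sV_j$ satisfies (\ref{S}), with a fixed constant, for all $s>s_j$, where $0\le s_j<1$ and $s_j\to0$. Assume that either $(V_j)$ is bounded in $L^1(Z)$ for some $Z\subset Q_0$ of positive measure, or $\inf_j\|G^{V_j}f\|_2>0$ for some $f\in C_c^\infty(Q_0)$. Then
$$\lim_{K\to\infty}\ \sup_j|\{x\in Q_0:|V_j(x)|>K\}|=0.$$
\end{lem}
{\sc Proof.} Suppose not. Passing to a subsequence, we may assume that $|Q_0\cap\{|V_j|>j\}|\ge c>0$ and that, for every $K\in\N$, $\chi_{\{|V_j|>K\}}$ converges weakly$^*$ in $L^\infty(Q_0)$ to some $h_K$. The $h_K$ decrease to a function $h$ with $\int h\ge c$, so $E=\{h>0\}$ has positive measure. The weak$^*$ topology is metrizable on bounded sets. We can therefore let $K_j\to\infty$ so slowly that $K_j^{-2}>s_j$ and that both $\chi_{\{|V_j|>K_j\}}$ and $\chi_{\{|V_j|>K_j^3\}}$ converge weakly$^*$ to $h$. Set $W_j=K_j^{-2}V_j$.

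Let $f\in C_c^\infty(Q_0)$ and let $u_j$ be either of the sequences $G^{V_j}f$, $G^{W_j}f$. Lemma \ref{cacc} (ii) gives
$$\int_{\theta Q_0\cap\{|V_j|>K_j^3\}}|u_j|\le\frac{C_\theta}{K_j},\qquad\theta<1.$$
Hence every limit point $u$ satisfies $h|u|=0$, that is, $u=0$ a.e. in $E$. Under the second assumption of the lemma, this shows that $|Q_0\setminus E|>0$. The same is true under the first one, since then $\int_Zh_K\le C/K$.

We may thus choose a closed ball $B\subset Q_0$ such that $|B\setminus E|>0$ and $|E\setminus B|>0$. Take $f=\psi e$, with $\psi$ smooth, positive in the interior of $B$ and zero outside, and let $u$ be a limit point of $G^{W_j}f$. Since $h=0$ on $Q_0\setminus E$, we have $W_j\to0$ in measure there, and Lemma \ref{comp} gives $Au=f$ a.e. in $Q_0\setminus E$. On the other hand $u\in W^{2m,q}_{loc}$ vanishes on $E$, so its derivatives vanish a.e. in $E$. Therefore
$$Au=\psi\chi_{B\setminus E}\,e\quad\text{in }Q_0.$$
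In particular $u$ is real analytic in $Q_0\setminus B$, where it vanishes on a set of positive measure. If $N\ge2$, this set is connected. Then $u$ is supported in $B$ and $\int Au=0$, which is false. If $N=1$, $u$ vanishes on one of the two components of $Q_0\setminus B$. Taylor's formula then shows that $u\ne0$ at the opposite endpoint of $Q_0$, against $u\in H_0^m(Q_0)$. \qed

\begin{prop}\label{necRH}
If $q>N/2m$ and (\ref{Som}) holds, then (\ref{RH}) holds. If moreover $\omega=0$, then $\rho\in RH_q$.
\end{prop}
{\sc Proof.} Otherwise there are cubes $Q_j=Q(x_j,\ell_j)$ with $\omega T(Q_j)\to0$ such that the functions $V_j=\ell_j^{2m}T(Q_j)^{-1}/\ov a(x_j+\ell_j\,\cdot)$ satisfy, on $Q=Q(0,1)$,
$$\|V_j\|_{L^1(Q)}=1,\qquad\|V_j\|_{L^q(Q)}\to\infty.$$
Lemma \ref{tight} applies with $Q_0=2Q$ and $s_j=\omega T(Q_j)$. Choose $\eps_j\to0$ with $\eps_j>s_j$ and $\eps_j\|V_j\|_{L^q(Q)}\to\infty$. Then $\eps_jV_j\to0$ in measure on $Q_0$. Let $\phi\in C_c^\infty(Q_0)$ be equal to $e$ on $Q$. By Lemma \ref{comp}, $u_j=G^{\eps_jV_j}A\phi\to\phi$ in $L^2$. The convergence is uniform on $Q$, because $u_j$ is bounded in $W^{2m,q}(Q)$ and $2mq>N$. Since $\eps_jV_ju_j$ is bounded in $L^q(Q)$, so is $\eps_jV_j$, a contradiction. \qed

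We now turn to arbitrary $q$.

\begin{prop}\label{necBMO}
If (\ref{Som}) holds with $\omega=0$, then $\log\rho\in BMO$.
\end{prop}
{\sc Proof.} Let $Q_0=Q(0,1)$ and fix $0\ne\phi\in C_c^\infty(Q_0)$. Given $Q=Q(x,r)$, consider $u_s=G^{V}A\phi$ for $V=s/\ov a(x+r\,\cdot)$. In $L^2(Q_0)$, $u_s$ depends continuously on $s\ge0$, equals $\phi$ for $s=0$, and tends to $0$ as $s\to\infty$ by (\ref{coerc}). We choose $s$ such that $\|u_s\|_2=\frac12\|\phi\|_2$ and call $V_Q$ the corresponding potential.

By Lemma \ref{comp}, no sequence of potentials $V_Q$ tends to zero in measure on $Q_0$, and Lemma \ref{tight} applies to every such sequence. Going back to $Q$, we find $\eta\in(0,1)$ and numbers $\mu_Q>0$ such that
\begin{equation}\label{upper}
|Q\cap\{\rho\ge\mu_Q\}|\ge\eta|Q|,\qquad\lim_{K\to\infty}\sup_Q\frac{|Q\cap\{\rho>K\mu_Q\}|}{|Q|}=0.
\end{equation}

It remains to control the small values of $\rho$. Fix $K>1$ for which the supremum in (\ref{upper}) is at most $\eta/4$. If $R\subset Q$ is a cube with $|Q\setminus R|\le\eta|Q|/2$, then $|R\cap\{\rho\ge\mu_Q\}|\ge\eta|R|/2$, hence $\mu_Q\le K\mu_R$. By a chain of such steps, $\mu_Q\le K_1\mu_R$ whenever $R$ is a dyadic child of $Q$.

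Consider the maximal cubes $R\in\cD(Q)$ with $\mu_R<\mu_Q/K$. They satisfy $\mu_R\ge\mu_Q/(KK_1)$ and $|R\cap\{\rho\ge\mu_Q\}|\le\eta|R|/4$. By (\ref{upper}), their union has therefore measure at most $(1-3\eta/4)|Q|$. Outside this union $\rho\ge\mu_Q/K$ a.e., by (\ref{upper}) and Lebesgue's density theorem. Induction gives
$$|Q\cap\{\rho<(KK_1)^{-j}\mu_Q\}|\le(1-3\eta/4)^j|Q|.$$
Hence there is $t$ such that $|Q\cap\{|\log\rho-\log\mu_Q|>t\}|\le|Q|/4$ for all $Q$. By the theorem of John and Str\"omberg \cite{Str}, this implies $\log\rho\in BMO$. \qed

\begin{prop}\label{necH}
If (\ref{Som}) holds with $\omega=0$, then $(H_s)$ holds for every $1<s<q$.
\end{prop}
{\sc Proof.} Let $1<s<\sigma<q$ and $d=N-2ms$. We claim that
\begin{equation}\label{weak}
\Phi(Q):=\int_{Q\cap\{\tau^*_Q\le t\}}(\rho/t)^s\le C\ell_Q^{d}
\end{equation}
for all $Q$ and $t>0$. We may assume that $\tau(Q)\le t$ and $Q=Q(0,1)$. Fix $\phi\in C_c^\infty(4Q)$ equal to $e$ on $Q$, and set
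$$V=\frac{\eps}{t\,\ov a},\qquad u=G^V_{4Q}A\phi,\qquad z=\phi-u,\qquad g=M(|Vu|\chi_{2Q}).$$
Since $|V|\le\eps\rho/\rho_Q$ and $\log\rho\in BMO$, $V\to0$ in measure on $4Q$ as $\eps\to0$, uniformly with respect to the original cube and to $t$. By Lemma \ref{comp}, $\|z\|_2+\|g\|_\sigma\to0$ with the same uniformity. Since $Az=Vu$, Lemma \ref{pot} gives for a.e. $x\in Q$
$$|z(x)|\le C\|z\|_2+C\sum_{x\in R\in\cD(Q)}\ell_R^{2m}\inf_Rg .$$
Let $\mathcal P$ be the family of the maximal cubes $P\in\cD(Q)$ with $\inf_Pg>c_0\ell_P^{-2ms/\sigma}$. Outside their union the last sum is at most $c_0\sum_{k\ge0}2^{-2mk(1-s/\sigma)}$. Moreover $\sum_{\mathcal P}\ell_P^d\le c_0^{-\sigma}\|g\|_\sigma^\sigma$. We fix first $c_0$ and then $\eps$ so small that $|u|\ge1/2$ a.e. in $Q\setminus\bigcup P$ and $\sum\ell_P^d\le1/2$.

By Lemma \ref{cacc} (ii), the integral of $(\rho/t)^s$ over $Q\setminus\bigcup P$ is bounded. Since $\tau_P^*\le\tau_Q^*$ on $P$, we obtain after rescaling
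$$\Phi(Q)\le C\ell_Q^d+\sum_{\mathcal P}\Phi(P),\qquad\sum_{\mathcal P}\ell_P^d\le\frac12\ell_Q^d .$$
The number $X=\sup_{R\in\cD(Q)}\ell_R^{-d}\Phi(R)$ is finite, because $\rho$ is bounded on $Q$. Applying the last inequalities to every $R$ we get $X\le C+X/2$, which proves (\ref{weak}).

Now let $E_j=\{x\in Q:2^j\le\tau_Q^*/\tau(Q)<2^{j+1}\}$, $j\ge0$. By (\ref{weak}), $\int_{E_j}F_Q^s\le C|Q|$, and by Lemma \ref{bmo} (ii), $|E_j|\le C2^{-\eps_0j}|Q|$. H\"older's inequality and summation over $j$ give $(H_{s_1})$ for every $s_1<s$. \qed

\section{Pointwise estimates}
Throughout this section $\log\rho\in BMO$ and $V$ is one of the potentials $\lambda/a$, $\lambda/\ov a$, with $\Rp\lambda\ge0$ and $\lambda\ne0$. Constants are independent of $\lambda$. By a {\em solution} we mean a solution of $Au+Vu=0$. We first show that solutions are small on the cubes where $|\lambda|\tau$ is large.

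\begin{lem}\label{abs}
If $u$ is a solution in $2Q$, then for every $\beta>0$
$$\cE(u,Q)+\ell_Q^{-2m}\int_Q|u|^2\le C_\beta(1+|\lambda|\tau(Q))^{-\beta}\,\ell_Q^{N-2m}\av{|u|}_{2Q}^2 .$$
If $|\lambda|\tau(Q)\ge1$, then also $\cE(u,Q)\le C_\beta(|\lambda|\tau(Q))^{-\beta}\cE(u,2Q)$.
\end{lem}
{\sc Proof.} Let $\ell_Q=1$. By Lemma \ref{cacc} (i) we may assume that $K=|\lambda|\tau(Q)\ge1$. The set $Z=2Q\cap\{|V|<K^{1/2}\}$ has measure at most $CK^{-\eps_0/2}$. For $1\le r<r'\le2$, Lemma \ref{cacc} (i) gives
$$\|u\|_{L^1(rQ)}\le|Z|^{1/2}\|u\|_{L^2(rQ)}+CK^{-1/4}\cE(u,rQ)^{1/2}\le C_{r,r'}K^{-\eps_0/4}\|u\|_{L^1(r'Q)}.$$
We iterate this finitely many times between $\frac32Q$ and $2Q$ and apply Lemma \ref{cacc} (i) once more. This proves the first inequality.

For the second, choose a polynomial $P$ of degree less than $m$ with $\|u-P\|_{L^2(2Q)}\le C\|D^mu\|_{L^2(2Q)}$. Since $|Z_Q|\ge1/2$, we have $\|P\|_{L^2(2Q)}\le C\|P\|_{L^2(Z_Q)}$ with $C=C(N,m)$. As $|V|\ge1/\Lambda$ on $Z_Q$, we conclude that $\|u\|^2_{L^2(2Q)}\le C\cE(u,2Q)$. \qed

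Assume $(H_s)$ for some $s>1$ and set $\delta=\eps_0(1-1/s)$. Since $t(1+t)^{-2}\le t^\delta$, H\"older's inequality and Lemma \ref{bmo} (ii) yield
\begin{equation}\label{small}
\ell_Q^{2m}\Big\langle\frac{|V|}{(1+|\lambda|\tau_Q^*)^2}\Big\rangle_Q\le\av{F_Q(|\lambda|\tau_Q^*)^\delta}_Q\le C(|\lambda|\tau(Q))^\delta .
\end{equation}
We use this to prove a mean value inequality which is uniform in $\lambda$ and in the scale. We also prove it under the assumption
\begin{equation}\tag{P}
A=(-\Delta)^m,\quad a>0,\quad N>2m,\quad\text{and}\quad m=1,\ \text{ or }\ N\le2m+2,\ \text{ or }\ (m,N)=(2,7),
\end{equation}
by the method which Maz'ya introduced for the Dirichlet problem in arbitrary domains, see \cite{Ma}.

\begin{prop}\label{mean}
Assume either that $a$ is noncritical and $(H_s)$ holds for some $s>1$, or that {\rm (P)} holds. Then every solution in $Q(x,r)$ satisfies
\begin{equation}\label{B}
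|u(x)|\le C\av{|u|}_{Q(x,r)}.
\end{equation}
\end{prop}
{\sc Proof.} Consider the first case. Let $|\lambda|\tau(Q)\le1$ and let $u$ be a solution in $4Q$. We apply the second inequality of Lemma \ref{abs}, with $\beta=3$, to the cubes of $\cR_t(Q)$, where $t=2^j/|\lambda|$, $j\ge0$. By Lemma \ref{bmo} (iv),
$$\int_{Q\cap\{|\lambda|\tau_Q^*>2^j\}}|V||u|^2\le C8^{-j}\sum_{R\in\cR_t(Q)}\cE(u,2R)\le C8^{-j}\cE(u,2Q).$$
Hence $\int_Q(1+|\lambda|\tau_Q^*)^2|V||u|^2\le C\cE(u,2Q)$. By the Cauchy--Schwarz inequality, (\ref{small}) and Lemma \ref{cacc} (i),
\begin{equation}\label{pert}
\ell_Q^{2m}\av{|Vu|}_Q\le C(|\lambda|\tau(Q))^{\delta/2}\av{|u|}_{4Q}.
\end{equation}

Now let $u$ be a solution in $Q(x,r)$ and set, for $k\ge0$,
$$U_k=\av{|u|}_{Q(x,2^{-k}r)},\qquad t_k=|\lambda|\tau(x,2^{-k}r).$$
Call $k$ low if $t_k\le1$, intermediate if $1<t_k<K$, and high if $t_k\ge K$. Since $t_{k+1}\simeq t_k$, we can fix $K$ so large that a low index is never adjacent to a high one. By Lemma \ref{abs} we can also require that $U_{k+1}\le U_k$ for every high $k$. By (\ref{NC}) the number of intermediate indices is bounded. So is, therefore, the number of maximal intervals of low indices.

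If all the indices from $i$ to $l\ge i+2$ are low, Lemma \ref{pot} in $Q(x,2^{-i-2}r)$ and (\ref{pert}) give
$$U_l\le CU_i+C\sum_{k=i+2}^lt_k^{\delta/2}U_{k-2}.$$
By (\ref{NC}), the sum of $t_k^{\delta/2}$ over all low $k$ is bounded, and the discrete Gronwall inequality yields $U_l\le CU_i$. There remains a bounded number of steps, for which we use $U_{k+1}\le2^NU_k$. Thus $U_k\le CU_0$ for all $k$, and (\ref{B}) follows as $k\to\infty$.

Assume now (P) and let $x=0$, $r=1$. Take a cut-off function $\eta\in C_c^\infty(Q(0,1/2))$ equal to $1$ near the origin, and apply Proposition \ref{mazya} to $\eta u$. Since $A(\eta u)=-V\eta u+[A,\eta]u$, $\Rp V\ge0$ and $\Gamma>0$, we get
$$\frac12|u(0)|^2\le\Rp\int[A,\eta]u\cdot\eta\ov u\,\Gamma\le C\|u\|^2_{H^m(Q(0,1/2))}.$$
In the last step we have integrated by parts, which is allowed since the integrand vanishes near the origin. Lemma \ref{cacc} (i) concludes the proof. \qed

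The mean value inequality improves by itself. We set
$$w(x,r)=(1+|\lambda|\tau^*(x,r))^{-2}.$$

\begin{prop}\label{point}
Assume that (\ref{B}) holds for all the potentials of this section.
\begin{itemize}
\item[(i)] Every solution in $Q(x,r)$ satisfies $|u(x)|\le Cw(x,r)\av{|u|}_{Q(x,r)}$.
\item[(ii)] If $f$ is bounded and vanishes outside $\frac12Q$, then $\|G_Q^Vf\|_{L^1(Q)}\le C\ell_Q^{2m}\|f\|_1$.
\item[(iii)] For the same $f$, for $x\in\frac12Q$ and $r_k=2^{-k}\ell_Q$,
$$|G_Q^Vf(x)|\le C\sum_{k\ge0}r_k^{2m}w(x,r_k)\av{|f|}_{Q(x,r_k)}.$$
\end{itemize}
\end{prop}
{\sc Proof.} (i) For $s\le r/4$, (\ref{B}) and Lemma \ref{abs} give
$$(1+|\lambda|\tau(x,s))^2|u(x)|\le C\av{|u|}_{Q(x,2s)}\le C\sup_{Q(x,r/2)}|u|\le C\av{|u|}_{Q(x,r)}.$$
We take the supremum over $s$ and use $\tau^*(x,r/4)\simeq\tau^*(x,r)$.

(ii) Let $g\in L^\infty(Q)$ and $x\in\frac12Q$. Set $Q_k=Q(x,r_k)$, $v_0=G_Q^{\ov V}g$ and $v_k=G_{Q_k}^{\ov V}g$ for $k\ge1$. The difference $v_k-v_{k+1}$ solves the homogeneous equation in $Q_{k+1}$. By (\ref{B}) and (\ref{LM}),
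$$|v_k(x)-v_{k+1}(x)|\le Cr_k^{2m}\|g\|_\infty.$$
As soon as $r_k^{2m}\|V\|_{L^\infty(Q)}\le1$, the classical interior estimates and (\ref{LM}) give $|v_k(x)|\le Cr_k^{2m}\|g\|_\infty$, so that $v_k(x)\to0$. Summing over $k$ we obtain $|G_Q^{\ov V}g|\le C\ell_Q^{2m}\|g\|_\infty$ in $\frac12Q$, and (ii) follows by duality.

(iii) Set $u_0=G_Q^Vf$ and $u_k=G^V_{Q_k}(f\chi_{Q_{k+1}})$ for $k\ge1$. As before, $u_k(x)\to0$. By (ii), $\|u_k\|_1\le Cr_k^{2m}\int_{Q_k}|f|$; this is true also for $k=0$, since $\frac12Q\subset Q(x,r_0)$. The difference $u_k-u_{k+1}$ is a solution in $Q_{k+2}$. We apply (i) to it and sum over $k$. \qed

\section{Sectoriality in $L^p$}
In this section we characterize the generation of bounded semigroups by means of $(H_q)$. Let $\cD$ be the standard dyadic grid and set
$$K_\lambda g=\sum_{Q\in\cD}F_Q\,\frac{|\lambda|\tau_Q^*}{(1+|\lambda|\tau_Q^*)^2}\,\av{g}_Q\,\chi_Q .$$
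If $\phi\in C_c^\infty$ and $f=A\phi+V\phi$, then $\phi=G^V_Qf$ for all large cubes $Q$. Moreover $\av{|f|}_{Q(x,\ell_R)}\le2^N\inf_RMf$ for $x\in R$. Under the assumptions of Proposition \ref{point} we therefore have
\begin{equation}\label{dom}
|V\phi|\le C\,K_\lambda\big(M(A\phi+V\phi)\big)\qquad\text{a.e.}
\end{equation}
The following lemma provides the estimates for $K_\lambda$. Its second part uses the method of sparse domination, see for example \cite{Le}.

\begin{lem}\label{K}
\begin{itemize}
\item[(i)] If $a$ is noncritical and $(H_q)$ holds, the operators $K_\lambda$ are uniformly bounded in $L^q$.
\item[(ii)] If $(H_s)$ holds for some $s>q$, then, for all finite families $(\lambda_i)$ and $(g_i)$,
$$\|(K_{\lambda_i}g_i)\|_{L^q(\ell^2)}\le C\|(g_i)\|_{L^q(\ell^2)}.$$
\end{itemize}
\end{lem}
{\sc Proof.} We may consider only nonnegative functions.

(i) Let $\nu(Q)=\int_Q(\rho/\tau_Q^*)^q$. By $(H_q)$, $\nu(Q)\le C\ell_Q^{N-2mq}$, while the set $Z_Q$ alone contributes at least $c\,\ell_Q^{N-2mq}$ to this integral. The cubes $R\in\cR_{\Lambda\tau(Q)}(Q)$ do not meet $Z_Q$. Hence $\sum_R\nu(R)\le(1-c_1)\nu(Q)$ for some $c_1>0$. Since $\tau(R)\le\Lambda^2\tau(Q)$, induction shows that the set $\{\tau_Q^*>\Lambda^{2j}\tau(Q)\}$ contributes at most $(1-c_1)^j\nu(Q)$ to $\nu(Q)$. Thus, for some $\gamma>0$,
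$$\int_{E_i(Q)}F_Q^q\le C2^{-\gamma qi}|Q|,\qquad E_i(Q)=\{x\in Q:2^i\le\tau_Q^*/\tau(Q)<2^{i+1}\}.$$
Let $\cD_j=\{Q\in\cD:2^j\le|\lambda|\tau(Q)<2^{j+1}\}$. Then
$$K_\lambda g\le C\sum_{i\ge0}\sum_{j\in\Z}2^{-|i+j|}\sum_{Q\in\cD_j}F_Q\av{g}_Q\chi_{E_i(Q)}.$$
By Lemma \ref{bmo} (iv) the cubes of $\cD_j$ have bounded overlap. The $q$-th power of the norm of the innermost sum is therefore at most
$$C2^{-\gamma qi}\sum_{Q\in\cD_j}|Q|\av{g}_Q^q\le C2^{-\gamma qi}\|g\|_q^q,$$
and we can sum the norms over $j$ and $i$.

(ii) Choose $\eps>0$ with $\sigma=s/(1+\eps)>q$ and set
$$\mathcal Mg(x)=\sup_{x\in Q\in\cD}(1+F_Q(x))^{1+\eps}\av{g}_Q .$$
Fix $x$ and $j$, and consider the cubes $Q\ni x$ with $2^j\le|\lambda|\tau_Q^*(x)<2^{j+1}$. For these, $F_Q(x)$ equals a fixed multiple of $\ell_Q^{2m}$, up to a factor $2$. Hence the sum of $F_Q(x)(1+F_Q(x))^{-1-\eps}$ over them is bounded. Summing over $j$ we get $K_\lambda g\le C\mathcal Mg$ for every $\lambda$.

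We claim that
\begin{equation}\label{sparse}
\int h\,\mathcal Mg\le C\int Mg\,(M(h^{\sigma'}))^{1/\sigma'},\qquad g,h\ge0.
\end{equation}
By monotone convergence we may restrict the supremum in $\mathcal M$ to cubes of side at most $2^k$. We construct a family $\mathcal S$ starting from the dyadic cubes of side $2^k$. Given $S\in\mathcal S$, we add to $\mathcal S$ the maximal cubes $R\in\cD(S)$ such that
$$\av{g}_R>4\av{g}_S\qquad\text{or}\qquad|\log\rho_R-\log\rho_S|>4\|\log\rho\|_{BMO}.$$
They cover at most half of $S$. The uncovered parts of the cubes $S\in\mathcal S$ are pairwise disjoint.

Given $Q$, let $S$ be the smallest cube of $\mathcal S$ containing it. Then $\av{g}_Q\le4\av{g}_S$, and $\rho_{Q'}\simeq\rho_Q$ for all dyadic $Q'$ with $Q\subset Q'\subset S$. It follows that $\tau_S^*\le C(\ell_S/\ell_Q)^{2m}\tau_Q^*$ on $Q$, that is, $F_Q\le CF_S$. Hence $\mathcal Mg\le C\sum_{\mathcal S}(1+F_S)^{1+\eps}\av{g}_S\chi_S$. By H\"older's inequality and $(H_s)$,
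$$\int h\,\mathcal Mg\le C\sum_{S\in\mathcal S}|S|\av{g}_S\av{h^{\sigma'}}_S^{1/\sigma'},$$
and (\ref{sparse}) follows by integrating over the uncovered parts.

Since $\sigma'<p$, (\ref{sparse}) shows that $\mathcal M$ is bounded in $L^q$. Then $(g_i)\mapsto(K_{\lambda_i}g_i)$ is bounded in $L^q(\ell^q)$ and in $L^q(\ell^\infty)$, and interpolation gives the result for $q\le2$. If $q>2$, then $\sigma'<p<2$. In this case we apply (\ref{sparse}) to each pair $g_i,h_i$, with $(h_i)\in L^p(\ell^2)$, and use the Fefferman--Stein maximal inequality in $L^q(\ell^2)$ and in $L^{p/\sigma'}(\ell^{2/\sigma'})$. \qed

We say that $L_p$ has maximal regularity if, for $1<r<\infty$, the solution of $u'-L_pu=f$, $u(0)=0$, satisfies $\|u'\|_{L^r(0,\infty;L^p)}\le C\|f\|_{L^r(0,\infty;L^p)}$.

\begin{teo}\label{main3}
If a realization of $L$ generates a bounded strongly continuous semigroup in $L^p$, then $(H_s)$ holds for all $1<s<q$. Conversely, assume that $a$ is noncritical or that {\rm (P)} holds. If $(H_s)$ holds for some $s>q$, then $L_p$ generates a bounded analytic semigroup and has maximal regularity.
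\end{teo}
{\sc Proof.} The first statement is Proposition \ref{necH}. For the converse, let $\Rp\lambda\ge0$, $\lambda\ne0$. Proposition \ref{mean} applies. If $u\in D_{p,max}(L)$ and $\lambda u=Lu$, then (\ref{B}) gives $|u(x)|\le Cr^{-N/p}\|u\|_p$ for all $r$, hence $u=0$. By (\ref{dom}) and Lemma \ref{K}, (\ref{S}) holds for $V=\ov\lambda/\ov a$, uniformly in $\lambda$. Lemma \ref{dual} then shows that $\lambda-L_p$ is invertible and $\|\lambda(\lambda-L_p)^{-1}\|\le C$. So $L_p$ generates a bounded analytic semigroup.

By (\ref{dom}), Lemma \ref{K} (ii) and the Fefferman--Stein inequality we have in fact
$$\|(V_i\phi_i)\|_{L^q(\ell^2)}\le C\|(A\phi_i+V_i\phi_i)\|_{L^q(\ell^2)},\qquad V_i=\ov{\lambda_i}/\ov a.$$
The proof of Lemma \ref{dual}, carried out in $L^q(\ell^2)$, gives
$$\|(\lambda_i(\lambda_i-L_p)^{-1}f_i)\|_{L^p(\ell^2)}\le C\|(f_i)\|_{L^p(\ell^2)}.$$
For the generator of a bounded analytic semigroup in $L^p$, this estimate on the imaginary axis is equivalent to maximal regularity, by Weis' theorem \cite{We}. \qed

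For noncritical coefficients there is no loss in the exponent.

\begin{teo}\label{main2}
Let $a$ be noncritical and $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] A realization of $L$ generates a bounded strongly continuous semigroup in $L^p$.
\item[(ii)] $L_p$ generates a bounded analytic semigroup.
\item[(iii)] $(H_q)$ holds.
\end{itemize}
\end{teo}
{\sc Proof.} The implication (iii)$\Rightarrow$(ii) is proved as above, using Lemma \ref{K} (i), and (ii)$\Rightarrow$(i) is obvious. Assume (i). By Proposition \ref{necH}, all the results of Section 4 are available. Let $d=N-2mq$ and $\ell_Q=1$. We first show that, for $t>0$ and every scalar $\phi\in C_c^\infty(2Q)$ with $0\le\phi\le1$,
\begin{equation}\label{trace}
\int_{Q\cap\{\phi=1\}\cap\{\tau_Q^*\le t\}}(\rho/t)^q\le C\|D^{2m}\phi\|_q^q .
\end{equation}
Let $\lambda>0$, $V=\lambda/\ov a$, $u=G_{4Q}^VA(\phi e)$ and $z=\phi e-u=G_{4Q}^V(V\phi e)$. For $g$ bounded and supported in $Q$, Proposition \ref{point} (iii) and Fubini's theorem give, with $r_k=2^{2-k}$,
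$$\Big|\int z\cdot\ov g\Big|\le\int_{2Q}|V|\,|G_{4Q}^{\ov V}g|\le C\int_Q|g(x)|\sum_{k\ge0}r_k^{2m}\av{|V|w(\cdot,r_k)}_{Q(x,r_k)}\,dx .$$
By (\ref{small}) and (\ref{NC}) it follows that, a.e. in $Q$,
$$|z(x)|\le C\sum_{k\ge0}(\lambda\tau(x,r_k))^\delta\le C(\lambda\tau_Q^*(x))^\delta.$$
Take $\lambda=\eps/t$, with $\eps$ a small constant. Then $|u|\ge1/2$ on the domain of integration in (\ref{trace}). By Lemma \ref{cacc} (ii) and Proposition \ref{point} (ii), $\|Vu\|_{L^q(Q)}\le C\|D^{2m}\phi\|_q$. This proves (\ref{trace}).

Let $t\ge\tau(Q)$ and $R\in\cR_t(Q)$. On $Z_R$ we have $\rho\ge t\ell_R^{-2m}/\Lambda$ and $\tau_Q^*\le\Lambda^2t$. So (\ref{trace}), at the level $\Lambda^2t$, implies
\begin{equation}\label{pack}
\Sigma_t:=\sum_{R\in\cR_t(Q)}\ell_R^d\le C\|D^{2m}\phi\|_q^q\qquad\text{if }\phi=1\text{ on }\{\tau_Q^*>t\}.
\end{equation}
Choosing $\phi=1$ on $Q$ we get $\Sigma_t\le C$. We improve this by averaging cut-off functions. Let $t_i=\Lambda^i\tau(Q)$ and
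$$\phi_i=1-\prod_{R\in\cR_{t_i}(Q)}(1-\eta_R),$$
where $\eta_R\in C_c^\infty(2R)$ is a standard cut-off function equal to $1$ on $\frac32R$. By Lemma \ref{bmo} (iv), $|D^{2m}\phi_i(x)|\le C\max\{\ell_R^{-2m}:R\in\cR_{t_i}(Q),\ x\in2R\}$, hence $\|D^{2m}\phi_i\|_q^q\le C\Sigma_{t_i}\le C$.

If $j>i$, every $R\in\cR_{t_j}(Q)$ is strictly contained in some $R'\in\cR_{t_i}(Q)$, since $\tau(R)>\Lambda t_i\ge\tau(R')$. Then $2R\subset\frac32R'$, and $\phi_i=1$ near the support of $\phi_j$. So at each point at most one of the functions $D^{2m}\phi_i$ is different from zero. Applying (\ref{pack}) to $\phi=(\phi_1+\dots+\phi_k)/k$ we find $\Sigma_{t_k}\le Ck^{1-q}$. We fix $k$, independent of $Q$, such that $\Sigma_{t_k}\le1/2$.

Let $\nu(Q)=\int_Q(\rho/\tau_Q^*)^q$. On $\{\tau_Q^*\le t_k\}$ we use $\tau_Q^*\ge\Lambda^{-k}t_k$ and (\ref{trace}). After rescaling we obtain, for every cube,
$$\nu(Q)\le C\ell_Q^d+\sum_{R\in\cR_{t_k}(Q)}\nu(R),\qquad\sum_{R\in\cR_{t_k}(Q)}\ell_R^d\le\frac12\ell_Q^d .$$
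The number $X=\sup_{R\in\cD(Q)}\ell_R^{-d}\nu(R)=\sup_{R\in\cD(Q)}\av{F_R^q}_R$ is finite, since $F_R\le\rho/\rho_R$. It satisfies $X\le C+X/2$, and (iii) follows. \qed

Observe that, in the sufficiency parts of both theorems, the constants depend on $a$ only through $\vartheta$, $\|\log\rho\|_{BMO}$ and the suprema in $(H_s)$, $(H_q)$ and (\ref{NC}).

\section{The case $p(N-2m)<N$}
Here $q>N/2m$, and we can dispense both with (\ref{NC}) and with the boundedness of the semigroup. If $\rho\in RH_s$, then $\log\rho\in BMO$ and $\rho_Q\simeq\av{\rho}_Q$, so that $\tau\simeq T$. Since $F_Q\le\rho/\rho_Q$, $(H_s)$ holds. Moreover, the reverse H\"older inequality with exponent $s$ on a single cube $Q$ implies
\begin{equation}\label{growth}
T(R)\le C_0(\ell_R/\ell_Q)^{2m-N/s}\,T(Q)\qquad\text{for all cubes }R\subset Q.
\end{equation}
Hence $a$ is noncritical if $\rho\in RH_s$ with $s>N/2m$. The local condition is reduced to this case by a covering argument.

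\begin{prop}\label{local}
Assume that (\ref{RH}) holds with an exponent $s\ge q$, $s>N/2m$, in place of $q$. Then $L_p$ generates an analytic semigroup.
\end{prop}
{\sc Proof.} Let $t_1=t_0/C_0$. By (\ref{growth}), if $T(Q)\le t_1$, the reverse H\"older inequality holds on all the subcubes of $Q$. If $\sup_rT(Q(x,r))\le t_1$ for some $x$, then $\rho\in RH_s$ and Theorem \ref{main2} applies.

Otherwise let $r(x)$ be the least $r$ with $T(Q(x,r))=t_1$. If $Q(x,r(x)/2)$ meets $Q(y,r(y)/2)$ and $r(y)\le r(x)/3$, then $Q(y,r(y))\subset Q(x,r(x))$, and (\ref{growth}) gives $r(y)\ge c\,r(x)$. So $r(x)\simeq r(y)$ whenever these two cubes meet. Taking a maximal disjoint family of cubes $Q(x_i,\kappa r(x_i))$, with $\kappa$ small, we find that the cubes $Q_i=Q(x_i,r(x_i)/4)$ cover $\R^N$ and that the $2Q_i$ have bounded overlap. Set $\ell_i=\ell_{Q_i}$.

Let $a_i$ be the extension of $a|_{4Q_i}$ to $\R^N$ by repeated reflections across the faces. Then $1/|a_i|\in RH_s$, uniformly in $i$. Indeed, means over cubes larger than $4Q_i$ are comparable with those over $4Q_i$. A smaller cube is folded, with multiplicity at most $2^N$, into a subcube of $4Q_i$ of the same side, and its image contains a cube of half that side. It remains to use that $\rho$ is doubling inside $4Q_i$, by the reverse H\"older inequality. The results of Sections 4 and 5 thus apply to $a_i$ with uniform constants, and $\tau(Q_i)\simeq t_1$.

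Let $\Rp\lambda\ge0$, $\lambda\neq0$, $V=\ov\lambda/\ov a$, $\phi\in C_c^\infty$ and $f=A\phi+V\phi$. We apply (\ref{S}), for the coefficient $a_i$, to $\eta_i\phi$, where $\eta_i\in C_c^\infty(2Q_i)$ equals $1$ on $Q_i$. This gives
$$\|D^{2m}\phi\|_{L^q(Q_i)}+\|V\phi\|_{L^q(Q_i)}\le C\|f\|_{L^q(2Q_i)}+C\sum_{j<2m}\ell_i^{j-2m}\|D^j\phi\|_{L^q(2Q_i)}.$$
For every $\eps>0$ the last sum is at most $\eps\|D^{2m}\phi\|_{L^q(2Q_i)}+C_\eps\|\rho\phi\|_{L^q(2Q_i)}$. To see this, let $\ell_i=1$ and combine (\ref{interp}) on $2Q_i$ with
$$\|\phi\|_{L^1(2Q_i)}\le|2Q_i\cap\{\rho<\beta\}|^{1/p}\|\phi\|_{L^q(2Q_i)}+C\beta^{-1}\|\rho\phi\|_{L^q(2Q_i)},$$
where the measure tends to $0$ with $\beta$, uniformly in $i$, by Lemma \ref{bmo} (ii). We now sum the $q$-th powers over $i$, fix $\eps$ small and take $|\lambda|$ large. This proves (\ref{S}), uniformly for large $|\lambda|$.

Finally, if $u\in D_{p,max}(L)$ and $\lambda u=Lu$, Proposition \ref{point} (i) for $a_i$ gives $|u|\le C|\lambda|^{-2}\av{|u|}_{2Q_i}$ on $Q_i$. Hence $\|u\|_p\le C|\lambda|^{-2}\|u\|_p$, and $u=0$ for large $|\lambda|$. By Lemma \ref{dual}, $\|\lambda(\lambda-L_p)^{-1}\|\le C$ in a right half-plane. \qed

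\begin{teo}\label{main1}
Let $1<p<\infty$ and $p(N-2m)<N$. The following are equivalent.
\begin{itemize}
\item[(i)] A realization of $L$ generates a strongly continuous semigroup in $L^p$.
\item[(ii)] $L_p$ generates an analytic semigroup.
\item[(iii)] Condition (\ref{RH}) holds for some $C,t_0>0$.
\end{itemize}
The semigroup is bounded if and only if $1/|a|\in RH_q$. In this case it is bounded analytic and $L_p$ has maximal regularity.
\end{teo}
{\sc Proof.} The equivalence and the necessity of $RH_q$ follow from Propositions \ref{necRH} and \ref{local}. If $\rho\in RH_q$, then $\rho\in RH_s$ for some $s>q$ by Gehring's lemma, and Theorem \ref{main3} applies. \qed

\section{Power-like coefficients and Schr\"odinger operators}
We first apply the above results to coefficients comparable to a power of the distance from a subspace. For $k=N$ and $\alpha>2m$ the condition below reads $N>2m$, $p>N/(N-2m)$. When $m=1$ this is the threshold found in \cite{MS}.

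\begin{cor}\label{power}
Write $x=(x',x'')\in\R^k\times\R^{N-k}$, $1\le k\le N$, and let $|a(x)|\simeq(1+|x'|)^\alpha$, $\alpha>0$.
\begin{itemize}
\item[(i)] If $\alpha\ne2m$, a realization of $L$ generates a bounded semigroup if and only if $q\min\{\alpha,2m\}<k$. The semigroup is then bounded analytic and $L_p$ has maximal regularity.
\item[(ii)] If $\alpha\le2m$, then $L_p$ generates an analytic semigroup for every $1<p<\infty$.
\item[(iii)] If $\alpha>2m$ and $p(N-2m)<N$, no realization of $L$ generates a strongly continuous semigroup.
\end{itemize}
\end{cor}
{\sc Proof.} We have $\log\rho\in BMO$ and $\tau(x,r)\simeq r^{2m}(1+|x'|+r)^{-\alpha}$. Hence $a$ is noncritical for $\alpha\ne2m$, and
$$F_Q(x)\simeq\Big(1+\frac{\ell_Q}{1+|x'|}\Big)^{\min\{\alpha,2m\}}.$$
So $(H_s)$ holds exactly when $s\min\{\alpha,2m\}<k$, and (i) follows from Theorems \ref{main3} and \ref{main2}. If $\alpha\le2m$ and $T(Q(x,r))$ is small, then $r/(1+|x'|)$ is small and $\rho$ is comparable to a constant on the cube. Proposition \ref{local} gives (ii). For (iii) consider $Q=(R,bR)^N$, with $b>2$ fixed and $R\to\infty$. Then $T(Q)\to0$, and $\av{\rho^q}_Q^{1/q}/\av{\rho}_Q$ is comparable to the same quotient for $|x'|^{-\alpha}$ on $(1,b)^N$. The latter is unbounded in $b$, since $\alpha q>k$, so (\ref{RH}) fails. \qed

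Next we extend the inequalities of \cite{Sh} and \cite{AB}.

\begin{cor}\label{shen}
Let $0\le V\in RH_q$, $1<q<\infty$. Assume either that $q\ge N/2m$, or that $A$, $m$, $N$ are as in {\rm (P)}. Then
$$\|D^{2m}\phi\|_q+\|V\phi\|_q\le C\|A\phi+V\phi\|_q,\qquad\phi\in C_c^\infty.$$
\end{cor}
{\sc Proof.} We may assume that $V\not\equiv0$. By Gehring's lemma $V\in RH_s$ for some $s>q$. The functions $V_j(x)=\av{V}_{Q(x,1/j)}$ are continuous and positive. They converge to $V$ in $L^q_{loc}$ and, by Minkowski's inequality, belong to $RH_s$ with the same constant. We apply Theorem \ref{main3} and Lemma \ref{dual} to $a=1/V_j$, $\lambda=1$, and let $j\to\infty$. \qed

Finally we show that, for general $A$, none of the restrictions (\ref{NC}) in Theorem \ref{main2} and $q\ge N/2m$ in Corollary \ref{shen} can be omitted. For all $m\ge2$ and $N\ge2m+2$ there are real scalar operators $A$ whose homogeneous fundamental solution changes sign, see \cite{GRS}. Maz'ya and Nazarov \cite{MN} used such operators to produce irregular boundary points, and we adapt their idea.

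\begin{prop}\label{counter}
Let $n=1$ and $N>2m$. Assume that the fundamental solution $\Gamma$ of $A$, homogeneous of degree $2m-N$, takes a negative value. Then there are $\delta>0$ and a smooth positive $a\simeq(1+|x|)^{2m}$ such that (\ref{S}) fails for $V=1/a$ and all $q>N/(2m+\delta)$. For these $q$ no realization of $L$ generates a bounded semigroup in $L^p$, although $1/a\in RH_s$ and $(H_s)$ holds for all $s<N/2m$.
\end{prop}
{\sc Proof.} Choose a smooth $h>0$ on the unit sphere with $\int_{S^{N-1}}h\Gamma=-1$. For $0<\delta\le1/2$ let $g$ be smooth, equal to $h(y/|y|)|y|^{-2m-\delta}$ for $|y|\ge1$, and such that $g\simeq(1+|y|)^{-2m-\delta}$ uniformly in $\delta$. Set $v=-\Gamma*g$.

Given $x$, let $R=2(1+|x|)$. The region $|y|<R$ contributes $O(R^{-\delta})$ to the convolution, uniformly in $\delta$. For $|y|>R$ we have $\Gamma(x-y)=\Gamma(y)+O(R|y|^{2m-N-1})$, since $\Gamma$ is even, and $\int_{|y|>R}\Gamma g=-R^{-\delta}/\delta$. Therefore
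$$v(x)=R^{-\delta}\big(1/\delta+O(1)\big).$$
We fix $\delta$ so small that $v\simeq(1+|x|)^{-\delta}$ and set $a=v/g$. Then $a\simeq(1+|x|)^{2m}$ and $Av+Vv=0$.

By the classical interior estimates, $\|D^jv\|_{L^q(r<|x|<2r)}\le Cr^{N/q-j-\delta}$ for $j\le2m$ and $r\ge1$. Let $\eta$ be smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and set $\phi_r=\eta(\cdot/r)v$. Then
$$\|A\phi_r+V\phi_r\|_q\le Cr^{N/q-2m-\delta}\to0\qquad\text{as }r\to\infty,$$
while $\|V\phi_r\|_q$ stays away from zero. \qed

\section*{Appendix}
We derive the form of Maz'ya's inequality used in Section 4. Let $A$, $m$, $N$ be as in (P), and let $\Gamma=c|x|^{2m-N}$, $c>0$, be the fundamental solution of $A$. The result we quote from \cite{Ma} is that $\int vAv\,\Gamma\ge0$ for all real $v\in C_c^\infty(\R^N\setminus\{0\})$.

\begin{prop}\label{mazya}
If $v$ has compact support and belongs to $W^{2m,s}$ for all $s<\infty$, then
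$$\Rp\int Av\cdot\ov v\,\Gamma\ge\frac12|v(0)|^2.$$
\end{prop}
{\sc Proof.} By density, and by separating components and real and imaginary parts, we may assume that $v\in C_c^\infty$ is real and scalar. Then
$$\int vAv\,\Gamma=\frac12v(0)^2+B(v),\qquad B(v)=\int\Big(vAv-\frac12A(v^2)\Big)\Gamma .$$
The form $B(v)$ is a linear combination of integrals $\int D^\beta v\,D^\gamma v\,\Gamma$ with $|\beta|,|\gamma|\ge1$ and $|\beta|+|\gamma|=2m$. Let $\zeta$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and set $v_k=\zeta(k^{-1}\log|x|)v$. By the quoted result $B(v_k)\ge0$. For $j\ge1$ we have $|D^jv_k|\le Ck^{-1}|x|^{-j}$ where $-2k\le\log|x|\le-k$, so this region contributes $O(1/k)$ to $B(v_k)$. Hence $B(v)=\lim_kB(v_k)\ge0$. \qed

\begin{thebibliography}{99}
\bibitem{AB} {\sc P. Auscher, B. Ben Ali}, Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials, {\em Ann. Inst. Fourier} {\bf 57} (2007), 1975--2013.
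\bibitem{CLY} {\sc J. Cao, Y. Liu, D. Yang}, Hardy spaces $H^1_{\mathcal L}(\R^n)$ associated to Schr\"odinger type operators $(-\Delta)^2+V^2$, {\em Houston J. Math.} {\bf 36} (2010), 1067--1095.
\bibitem{DO} {\sc X.T. Duong, E.M. Ouhabaz}, Complex multiplicative perturbations of elliptic operators: heat kernel bounds and holomorphic functional calculus, {\em Differential Integral Equations} {\bf 12} (1999), 395--418.
\bibitem{FL} {\sc S. Fornaro, L. Lorenzi}, Generation results for elliptic operators with unbounded diffusion coefficients in $L^p$- and $C_b$-spaces, {\em Discrete Contin. Dyn. Syst.} {\bf 18} (2007), 747--772.
\bibitem{Gi} {\sc M. Giaquinta}, {\em Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.
\bibitem{GST1} {\sc F. Gregorio, C. Spina, C. Tacelli}, Fourth-order operators with unbounded coefficients, arXiv:2401.14187.
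\bibitem{GST2} {\sc F. Gregorio, C. Spina, C. Tacelli}, Higher order Schr\"odinger operators, arXiv:2604.25547.
\bibitem{GST3} {\sc F. Gregorio, C. Spina, C. Tacelli}, $L^p$-regularity for fourth-order Schr\"odinger operators with unbounded or degenerate coefficients, arXiv:2610.24155.
\bibitem{GT} {\sc F. Gregorio, C. Tacelli}, Fourth-order Schr\"odinger type operator with unbounded coefficients in $L^2(\R^N)$, arXiv:2204.03988.
\bibitem{GRS} {\sc H.-C. Grunau, G. Romani, G. Sweers}, Differences between fundamental solutions of general higher order elliptic operators and of products of second order operators, arXiv:1902.06503.
\bibitem{Jo} {\sc F. John}, {\em Plane Waves and Spherical Means Applied to Partial Differential Equations}, Interscience, 1955.
\bibitem{Le} {\sc A.K. Lerner}, A simple proof of the $A_2$ conjecture, {\em Int. Math. Res. Not.} (2013), 3159--3170.
\bibitem{Ma} {\sc V. Maz'ya}, The Wiener test for higher order elliptic equations, {\em Duke Math. J.} {\bf 115} (2002), 479--512; see also arXiv:math/0304395.
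\bibitem{MN} {\sc V. Maz'ya, S. Nazarov}, The vertex of a cone can be nonregular in the Wiener sense for a fourth-order elliptic equation, {\em Math. Notes} {\bf 39} (1986), 14--16.
\bibitem{McN} {\sc A. McIntosh, A. Nahmod}, Heat kernel estimates and functional calculi of $-b\Delta$, {\em Math. Scand.} {\bf 87} (2000), 287--319.
\bibitem{MOSS} {\sc G. Metafune, N. Okazawa, M. Sobajima, C. Spina}, Scale invariant elliptic operators with singular coefficients, arXiv:1405.5657.
\bibitem{MS} {\sc G. Metafune, C. Spina}, Elliptic operators with unbounded diffusion coefficients in $L^p$ spaces, arXiv:1009.1489.
\bibitem{Sh} {\sc Z. Shen}, $L^p$ estimates for Schr\"odinger operators with certain potentials, {\em Ann. Inst. Fourier} {\bf 45} (1995), 513--546.
\bibitem{St} {\sc E.M. Stein}, {\em Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Str} {\sc J.-O. Str\"omberg}, Bounded mean oscillation with Orlicz norms and duality of Hardy spaces, {\em Indiana Univ. Math. J.} {\bf 28} (1979), 511--544.
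\bibitem{Su} {\sc S. Sugano}, $L^p$ estimates for some Schr\"odinger type operators and a Calder\'on--Zygmund operator of Schr\"odinger type, {\em Tokyo J. Math.} {\bf 30} (2007), 179--197.
\bibitem{We} {\sc L. Weis}, Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity, {\em Math. Ann.} {\bf 319} (2001), 735--758.
\end{thebibliography}

\end{document}
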